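\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the phase diagram of the self-gravitating Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical studies predict that a gas of gravitating fermions in a ball has two distinct critical points, one for each statistical ensemble. We prove this for the Thomas--Fermi model of Hertel and Thirring. There are radii $R_c<R_m$ such that a first order transition occurs at fixed temperature exactly when the radius exceeds $R_c$, and at fixed energy exactly when it exceeds $R_m$. In large balls each ensemble has only one transition, and we compute its asymptotics. At the microcanonical transition the temperature jumps by a factor which tends to an explicit constant, close to $7.58$.
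\end{abstract}

\section{Introduction}

Consider a gas of fermions attracting each other by Newton's law and enclosed in the ball $B_R\subset\RR^3$. In the mean field description a state is a function $f(x,v)$ on $B_R\times\RR^3$ which obeys the exclusion principle $0\le f\le1$. Its density and its potential are
$$
\rho(x)=\int f\,dv,\qquad U(x)=\int\frac{\rho(y)}{|x-y|}\,dy .
$$
To fix the units, we divide the Lebesgue measure by $4\pi$ in space and by $4\pi\sqrt2$ in velocity. Then $-\Delta U=\rho$, and for radial functions the two measures are $r^2dr$ and $\sqrt\eps\,d\eps$, where $\eps=|v|^2/2$. The energy and the entropy are
\begin{gather*}
E(f)=K(f)-D(f),\qquad K(f)=\iint\eps f\,dx\,dv,\qquad D(f)=\frac12\int\rho\,U\,dx,\\
S(f)=-\iint\big(f\log f+(1-f)\log(1-f)\big)\,dx\,dv .
\end{gather*}
By scaling we may take the mass equal to one. We call $\Gamma_R$ the set of states of mass one with $K(f)<\infty$, and we put $E_0=\inf_{\Gamma_R}E(f)$. The equilibria at given temperature $T>0$ (canonical ensemble) and at given energy $E>E_0$ (microcanonical ensemble) are the solutions of
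\begin{align}
\Phi(T)&=\min\{E(f)-TS(f):\ f\in\Gamma_R\},\label{can}\\
\Sigma(E)&=\max\{S(f):\ f\in\Gamma_R,\ E(f)=E\}.\label{mic}
\end{align}
We say that $T$ is a \emph{transition temperature} if \eqref{can} has more than one solution, and that $E$ is a \emph{transition energy} if \eqref{mic} has more than one solution.

Without the exclusion principle these problems have no solution, which is the origin of the gravothermal catastrophe \cite{An}, \cite{LW}. With it they describe the limit of the quantum $N$-body system, as was shown by Hertel and Thirring \cite{HT1} and by Hertel, Narnhofer and Thirring \cite{HNT}; see also \cite{Ba}. Problem \eqref{mic} also arises in Lynden-Bell's theory of violent relaxation \cite{LB}. Solving the Euler--Lagrange equation numerically, Hertel and Thirring \cite{HT2} found an interval of energies with negative specific heat, which the canonical ensemble replaces by a phase transition. The model has been a standard example of inequivalence of ensembles ever since.

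The dependence on the container was computed by Chavanis and Sommeria \cite{CS}, Chavanis \cite{Ch1}, and Chavanis and Ispolatov \cite{CI}; a recent review is \cite{Ch2}. These authors find three regimes in terms of the parameter $\mu=R^{3/2}$. Below $\mu\approx83$ there is no transition. Between this value and $\mu\approx2670$ there is a canonical transition only. For larger $\mu$ there is also a microcanonical transition, at which the temperature of the isolated system is a discontinuous function of its energy. The scaling of the transitions for large $\mu$ is predicted in \cite{Ch1} from a simplified model, made of a degenerate core and a uniform halo.

Only a part of this picture has been proved. The existence of equilibria is known, see \cite{Me2}, \cite{Ro}, \cite{St}. The closest earlier result is that of Messer \cite{Me1}, \cite{Me2}, who proved that the canonical transition does occur. Pflug \cite{Pf} computed the limit of $\Sigma/\log R$ as $R\to\infty$, and found a transition at zero energy for the limiting function. Dolbeault and Sta\'nczy proved uniqueness for the isothermal Euler--Lagrange equation at small mass \cite{DS1}, and multiplicity near the classical limit \cite{DS2}; see also \cite{BS}. The multiplicity results concern critical points, and do not say which of them are equilibria. To our knowledge, neither the microcanonical transition in a finite container nor the existence of a sharp threshold in either ensemble has been established.

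Our purpose is to prove that there are exactly the three predicted regimes (Theorem \ref{main}). Namely, there are radii
$$
0<R_c<R_m<\infty
$$
such that a transition temperature exists if and only if $R>R_c$, and a transition energy exists if and only if $R>R_m$. The ensembles are equivalent if and only if $R\le R_c$. For every $R$ the transitions are finite in number and of first order. For large $R$ there is exactly one in each ensemble (Theorem \ref{large}), and at the transition energy the temperatures of the two phases satisfy
$$
\lim_{R\to\infty}\frac{T_{\rm cond}}{T_{\rm gas}}=\kappa\approx7.58,\qquad \log\kappa=\frac73\Big(1-\frac1\kappa\Big).
$$
The numerical results suggest that the transition is unique at every radius above the threshold. We do not prove this in the bounded range of radii left by Theorem \ref{large}.

The critical points of both problems lie on one curve, the series of equilibria. When $R$ is large this curve winds many times, and no formula tells which of its points are global optimizers. We handle this by letting $R$ vary. The restriction of an optimizer to a smaller ball turns out to be the \emph{unique} optimizer there. This is the argument which shows that a geodesic is uniquely minimizing before its cut point \cite[Ch.~13]{dC}, and $R_c$, $R_m$ play the part of injectivity radii. To separate the two radii we must also compare the turning points of the temperature with those of the energy, which are the points where stability changes according to the criterion of Poincar\'e and Katz \cite{Ka}. The comparison follows from an exact identity for the linearized equation.

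In Sect.~2 we introduce the series of equilibria and prove these two facts. The critical radii are obtained in Sect.~3, with the help of some estimates which are proved in Sect.~4. Large containers are studied in Sect.~5. The Appendix contains the basic properties of \eqref{can} and \eqref{mic}.

\section{Preliminaries}

\subsection{The series of equilibria}

Let $\sigma(t)=(1+e^{-t})^{-1}$ and
$$
P(\psi)=\int_0^\infty\log(1+e^{\psi-\eps})\sqrt\eps\,d\eps,\qquad
F(\psi)=P'(\psi)=\int_0^\infty\sigma(\psi-\eps)\sqrt\eps\,d\eps .
$$
Integration by parts gives
\begin{equation}\label{mom}
\int_0^\infty\sigma'(\psi-\eps)\,\eps^j\,d\eps=2F'',\ \ F',\ \ \tfrac32F,\ \ \tfrac{15}4P
\qquad\text{for }j=-\tfrac12,\ \tfrac12,\ \tfrac32,\ \tfrac52 .
\end{equation}
Since $\sigma'$ is a bounded probability density, $F''$ is positive and bounded, and $(F')^3\le\frac32F$ by H\"older's inequality. The functions $P,F,F',F''$ are at most $c_0e^\psi$, with $c_0=\sqrt\pi/2$, and they are equivalent to $c_0e^\psi$ as $\psi\to-\infty$.

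For $k\in\RR$ let $\psi(k,r)$ be the solution of
\begin{equation}\label{ode}
\psi''+\frac2r\psi'=-F(\psi),\qquad\psi(0)=k,\quad\psi'(0)=0 .
\end{equation}
It is global, decreasing in $r$, and analytic in $(k,r)$. When no argument is shown, $P,F,F',F''$ are evaluated at $\psi(k,r)$. Primes on functions of $(k,r)$ denote derivatives in $r$. We set
$$
m=-r^2\psi'=\int_0^rs^2F\,ds,\qquad e=\int_0^r\Big(\frac32s^2P-s\,mF\Big)ds,\qquad\alpha=\psi-\frac mr .
$$
Note that $\alpha'=-rF$ and $r^3F\le3m$. The restriction of $f_k=\sigma(\psi(k,|x|)-\eps)$ to $B_r$ has mass $m$, energy $e$, and entropy
\begin{equation}\label{ent}
\int_0^rs^2\Big(\frac52P-\psi F\Big)ds=\frac73e-m\alpha-\frac13r^3P .
\end{equation}
This identity, which appears in \cite{Ch1}, is checked by differentiating in $r$.

The scaling
\begin{equation}\label{scal}
f(x,v)\mapsto f(\lambda x,\lambda^{-2}v)
\end{equation}
multiplies mass and entropy by $\lambda^3$, energy by $\lambda^7$, temperature by $\lambda^4$, and the radius by $\lambda^{-1}$. Given $R$, define $\xi=\xi(k,R)$ by
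\begin{equation}\label{xi}
\xi^3m(k,\xi)=R^3 .
\end{equation}
The function $\xi$ is analytic and increases from $0$ to $\infty$ with $R$. We restrict $f_k$ to $B_\xi$, apply \eqref{scal} with $\lambda=m^{-1/3}$, and call the result $f_{k,R}\in\Gamma_R$. Its temperature, energy and entropy are
\begin{equation}\label{TES}
T(k,R)=m^{-4/3}=\Big(\frac\xi R\Big)^4,\qquad E(k,R)=\frac{Te}m=T^{7/4}e,\qquad
S(k,R)=\frac{7E}{3T}-\alpha-\frac{\xi^3P}{3m},
\end{equation}
where the right-hand sides are evaluated at $r=\xi$. By \eqref{ode}, $f_{k,R}=\sigma(a+(U-\eps)/T)$, where $U$ is its own potential and $a$ is a constant. Differentiating at fixed mass we therefore find
\begin{equation}\label{first}
\pa_kE=T\,\pa_kS .
\end{equation}

Let $\cC(R)$ be the set of $k$ for which $f_{k,R}$ solves \eqref{can} at the temperature $T(k,R)$. Let $\cM(R)$ be the set of $k$ for which it solves \eqref{mic} at the energy $E(k,R)$. Clearly $\cC(R)\subset\cM(R)$. The following facts are proved in the Appendix.

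\begin{theo}\label{var}
For every $R>0$ and every $k$ we have $-\infty<E_0<E(k,R)$. Moreover:
\begin{itemize}
\item[i)] For $T>0$ problem \eqref{can} has a solution. Every solution is some $f_{k,R}$ with $T(k,R)=T$.
\item[ii)] For $E>E_0$ problem \eqref{mic} has a solution, and every solution is some $f_{k,R}$. The solutions do not change if the constraint is relaxed to $E(f)\le E$.
\item[iii)] If $k\in\cM(R)$ and $\Sigma$ has one-sided derivatives at $E=E(k,R)$, then $\Sigma'(E-)\le1/T(k,R)\le\Sigma'(E+)$.
\item[iv)] The sets $\{(k,R):k\in\cC(R)\}$ and $\{(k,R):k\in\cM(R)\}$ are closed in $\RR\times(0,\infty)$.
\end{itemize}
\end{theo}

We shall also use the following consequence of \eqref{TES}.

\begin{lem}\label{inj}
For fixed $R$, the map $k\mapsto(T,E,S)$ is injective.
\end{lem}

\noindent{\bf Proof of Lemma \ref{inj}.} The value of $T$ determines $\xi$ and $m$, hence $\psi'(\xi)$. The values of $E$ and $S$ then determine $\psi+\xi^3P(\psi)/(3m)$ at $r=\xi$, hence $\psi(\xi)$. These Cauchy data determine $k$. \qed

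\subsection{Turning points}

The functions $\varphi=\pa_k\psi$ and $n=\pa_km$ satisfy
\begin{equation}\label{lin}
\varphi'=-\frac n{r^2},\qquad n'=r^2F'\varphi,\qquad\varphi(0)=1,\quad n(0)=0 .
\end{equation}
In particular they have no common zero. We define
\begin{equation}\label{J}
w=3m+r^3F,\qquad Q=\frac{3m}{rw}+\frac{4(7e+re')}{w^2},\qquad J=\varphi-Qn .
\end{equation}

\begin{theo}\label{jac}
With the right-hand sides evaluated at $r=\xi(k,R)$, we have
\begin{equation}\label{der}
\pa_kT=-\frac{4T}w\,n,\qquad\pa_kE=\frac{T^{7/4}w}4\,J .
\end{equation}
Moreover, for fixed $k$ and $r>0$:
\begin{itemize}
\item[i)] the zeros of $n$ are simple;
\item[ii)] at a zero of $J$ we have $nJ'<0$, so that the zeros of $J$ are simple too;
\item[iii)] if $n>0$ on $(0,r)$, then $J<0$ on $(0,r]$.
\end{itemize}
\end{theo}

\noindent{\bf Proof of Theorem \ref{jac}.} From \eqref{xi} we get $\pa_k\xi=-\xi n/w$, which gives the formula for $\pa_kT$. At fixed $r$ we have
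$$
\pa_ke=\frac{w\varphi}4-\frac{3mn}{4r},
$$
because both sides vanish at $r=0$ and have the derivative $\frac32r^2F\varphi-r(Fn+mF'\varphi)$. Hence
$$
\pa_kE=T^{7/4}\Big(\pa_ke-(7e+\xi e')\frac nw\Big)=\frac{T^{7/4}w}4\,J .
$$
Statement i) is clear from \eqref{lin}. The same system gives
\begin{equation}\label{Jeq}
J'+r^2F'Q\,J=-\Lambda n,\qquad\Lambda=Q'+r^2F'Q^2+\frac1{r^2}.
\end{equation}
The main point is that $\Lambda$ is positive. We compute
\begin{align*}
w'&=6r^2F-rmF',\\
(7e+re')'&=15r^2P-\tfrac{21}2rmF-r^4F^2+m^2F',\\
(3mw/r)'&=24rmF+3r^4F^2-3m^2F'-9m^2/r^2 ,
\end{align*}
and therefore
$$
(w^2Q)'+\frac{w^2}{r^2}=60r^2P-12rmF+m^2F' .
$$
We add $-2ww'Q+r^2F'w^2Q^2$ to both sides and set $z=wQ+m/r$. By \eqref{mom} the result is
\begin{equation}\label{square}
\frac{w^2\Lambda}{r^2}=60P-12Fz+F'z^2=\int_0^\infty(4\eps-z)^2\,\sigma'(\psi-\eps)\sqrt\eps\,d\eps>0 .
\end{equation}
At a zero of $J$ we have $n\ne0$, since otherwise $\varphi$ would vanish too. Thus ii) follows from \eqref{Jeq}.

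The polynomial in \eqref{square} is positive for every real $z$, so that $3F^2<5PF'$. As $r\to0$ we have $n\sim r^3F'/3$, $w\sim2r^3F$ and $7e+re'\sim5r^3P$. Consequently
$$
J(0+)=1-\frac{5P(k)F'(k)}{3F(k)^2}<0 .
$$
By \eqref{Jeq}, the product of $J$ with a positive integrating factor decreases as long as $n>0$. This proves iii). \qed

\subsection{A restriction property}

\begin{theo}\label{res}
Let $0<R'<R$. If $k\in\cM(R)$, then $f_{k,R'}$ is the only solution of \eqref{mic} in $B_{R'}$ at the energy $E(k,R')$. If $k\in\cC(R)$, then it is the only solution of \eqref{can} in $B_{R'}$ at the temperature $T(k,R')$.
\end{theo}

\noindent{\bf Proof of Theorem \ref{res}.} Let $k\in\cM(R)$, $\xi=\xi(k,R)$ and $\xi'=\xi(k,R')<\xi$. By scaling, $f_k$ maximizes the entropy in $B_\xi$ for its own mass and energy. By Theorem \ref{var} and scaling, there is a maximizer in $B_{\xi'}$ with mass $m(k,\xi')$ and energy $e(k,\xi')$. Let $g$ be any such maximizer, and let $\tilde f$ be equal to $g$ for $|x|<\xi'$ and to $f_k$ in the shell $\xi'<|x|<\xi$.

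The potential of the shell is constant in $B_{\xi'}$, by Newton's theorem. Its interaction with the inner part thus depends only on the mass of that part. It follows that $\tilde f$ has the same mass and energy as $f_k$, and at least the same entropy. So $\tilde f$ is a maximizer in $B_\xi$, and by Theorem \ref{var} it is real analytic for $x\ne0$. Since it agrees with $f_k$ in the shell, $\tilde f=f_k$. Hence $g=f_k$ in $B_{\xi'}$.

In the canonical case we take for $g$ any minimizer of $E-S$ in $B_{\xi'}$ with mass $m(k,\xi')$. Then $(E-S)(\tilde f)\le(E-S)(f_k)$, and we conclude in the same way. \qed

\section{The two critical radii}

We need some information on small containers, on the two ends of the series of equilibria, and on large containers. It is contained in the next theorem, whose proof is given in Sect.~4.

\begin{theo}\label{ends}
\begin{itemize}
\item[i)] If $R^3\le5/27$, then $n>0$ on $(0,\xi(k,R)]$ for all $k$.
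\item[ii)] For any fixed $R$, we have $n>0$ on $(0,\xi(k,R)]$ when $|k|$ is large. Moreover $T(k,R)\to\infty$ as $k\to-\infty$, and $T(k,R)\to0$ as $k\to+\infty$.
\item[iii)] For any fixed $\bar k$, we have $\cM(R)\cap[-2\log R,\bar k]=\emptyset$ when $R$ is large.
\end{itemize}
\end{theo}

We first describe the sets $\cC(R)$ and $\cM(R)$ for a fixed radius. By a \emph{gap} of one of these closed sets we mean a connected component of its complement.

\begin{theo}\label{gaps}
Let $R>0$.
\begin{itemize}
\item[i)] $T(\cdot,R)$ is nonincreasing on $\cC(R)$, and $E(\cdot,R)$ is nonincreasing on $\cM(R)$.
\item[ii)] $\cC(R)$ has finitely many gaps, all bounded. The function $T(\cdot,R)$ takes the same value at the two ends of a gap, and these values are exactly the transition temperatures. The same holds for $\cM(R)$, $E(\cdot,R)$ and the transition energies.
\item[iii)] All transitions are of first order. At a transition temperature $\Phi'(T-)>\Phi'(T+)$, and at a transition energy $\Sigma'(E-)<\Sigma'(E+)$. Elsewhere $\Phi$ and $\Sigma$ are of class $C^1$.
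\end{itemize}
\end{theo}

Thus, when the energy is lowered through a transition, the temperature $1/\Sigma'$ jumps upwards.

\medskip
\noindent{\bf Proof of Theorem \ref{gaps}.} Let $k_1<k_2$ belong to $\cC(R)$. By Theorem \ref{res}, the difference $T(k_1,R')-T(k_2,R')$ does not vanish for $R'<R$. By Theorem \ref{ends} i) and \eqref{der}, it is positive for small $R'$. So it is nonnegative at $R'=R$. The proof for $E$ is the same, using Theorem \ref{jac} iii). This gives i).

By Theorems \ref{ends} ii) and \ref{jac}, both $\pa_kT$ and $\pa_kE$ are negative for large $|k|$. Being analytic, they have finitely many zeros. In view of the limits of $T$, for large $|k|$ the value $T(k,R)$ is taken at no other point. Theorem \ref{var} i) then shows that $k\in\cC(R)\subset\cM(R)$. Hence all the gaps are bounded.

Let $(k_1,k_2)$ be a gap of $\cC(R)$. If we had $T(k_1,R)>T(k_2,R)$, a minimizer at an intermediate temperature would, by i), have its parameter in the gap. So the two values are equal, and they give a transition temperature. By Rolle's theorem each gap contains a zero of $\pa_kT$, and there are finitely many gaps. Conversely, suppose that two points of $\cC(R)$ have the same temperature. By i), $T$ is constant on the part of $\cC(R)$ between them. Since $T$ is not constant on any interval, there is a gap between them, with this temperature at its ends. The argument for $\cM(R)$ is identical, and ii) follows.

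We now know that $\cC(R)$ is a finite union of points and closed intervals, and that $T$ is strictly decreasing on each interval. The images of the intervals cover $(0,\infty)$ and meet only at the transition temperatures. By \eqref{first} and Cauchy's mean value theorem, $\Phi$ is $C^1$ on each image, up to the endpoints, with $\Phi'=-S$. Likewise $\Sigma'=1/T$ on the image of each interval of $\cM(R)$.

At a transition, let $k_-<k_+$ be the smallest and the largest parameter of an optimizer. In the canonical case $\Phi'(T\pm)=-S(k_\mp,R)$. The two states have the same $T$ and the same $E-TS$, so their energies differ by Lemma \ref{inj}. By i) the energy is larger at $k_-$, and so is the entropy. In the microcanonical case $\Sigma'(E\pm)=1/T(k_\mp,R)$. These two numbers differ by Lemma \ref{inj}, and they are ordered by Theorem \ref{var} iii). \qed

\bigskip
We can now let the radius vary and prove our main result.

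\begin{theo}\label{main}
There exist radii $0<R_c<R_m<\infty$ with the following properties.
\begin{itemize}
\item[i)] A transition temperature exists if and only if $R>R_c$. For $R<R_c$ the function $\Phi$ is analytic. For $R=R_c$ there is an equilibrium at which the specific heat $dE/dT$ is infinite.
\item[ii)] A transition energy exists if and only if $R>R_m$. For $R<R_m$ the function $\Sigma$ is analytic. For $R=R_m$ there is an equilibrium at which $dT/dE=-\infty$.
\item[iii)] For $R\le R_c$ the function $\Sigma$ is strictly concave and the two ensembles have the same equilibria. For $R>R_c$ it is not concave, and there is an interval of energies at which no solution of \eqref{mic} is a solution of \eqref{can}. For $R_c<R\le R_m$ the specific heat is negative on some interval of energies.
\item[iv)] $T(\cdot,R)$ is injective if and only if $R\le R_c$, and $E(\cdot,R)$ is injective if and only if $R\le R_m$.
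\end{itemize}
\end{theo}

Statement iv) shows that $R_c$ and $R_m$ are the thresholds computed numerically in \cite{Ch1}, \cite{CI}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} By Theorem \ref{gaps}, there is no transition temperature exactly when $\cC(R)=\RR$, and in this case $T(\cdot,R)$ is strictly decreasing. Conversely, if $T(\cdot,R)$ is injective then $\cC(R)=\RR$ by Theorem \ref{var}. The same equivalences hold for $\cM(R)$ and $E(\cdot,R)$.

Consider the sets $\{R:\cC(R)=\RR\}\subset\{R:\cM(R)=\RR\}$. They contain the small radii by Theorem \ref{ends} i), and they are bounded by Theorem \ref{ends} iii). They are intervals by Theorem \ref{res}, and they are closed in $(0,\infty)$ by Theorem \ref{var} iv). We can thus write them as $(0,R_c]$ and $(0,R_m]$, with $0<R_c\le R_m<\infty$. This proves iv) and the first assertions of i) and ii).

For $R\le R_c$ we have $\pa_kT\le0$ for all $k$. By \eqref{der} this means that $n\ge0$ on $(0,\xi(k,R_c)]$. The zeros of $n$ being simple, we obtain
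\begin{equation}\label{npos}
n>0\quad\text{on }(0,\xi(k,R_c)),\qquad k\in\RR .
\end{equation}
In the same way
\begin{equation}\label{Jneg}
J<0\quad\text{on }(0,\xi(k,R_m)),\qquad k\in\RR .
\end{equation}
Hence $\pa_kT<0$ everywhere for $R<R_c$, and $\pa_kE<0$ everywhere for $R<R_m$. The analyticity of $\Phi$ and $\Sigma$ follows from the inverse function theorem.

Next we observe that each of the two conditions
\begin{equation}\label{open}
\pa_kT(k,R)<0\ \text{ for all }k,\qquad\qquad\pa_kE(k,R)<0\ \text{ for all }k,
\end{equation}
defines an open set of radii. Indeed, Theorem \ref{ends} ii) for the radius $R+1$ and Theorem \ref{jac} give both inequalities outside a compact set of $k$, for all radii up to $R+1$. On the compact set we use continuity.

By \eqref{npos} and Theorem \ref{jac} iii), the second condition in \eqref{open} holds at $R=R_c$. So it holds for some larger radii, and $R_c<R_m$.

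The first condition must fail at $R_c$, and the second at $R_m$, by the definition of these radii. Thus for $R=R_c$ there is a $k$ with $\pa_kT=0$ and $\pa_kE<0$, that is, with infinite specific heat. For $R=R_m$ there is a $k$ with $J=0$ at $r=\xi$. By \eqref{Jneg} and Theorem \ref{jac} ii), at this point $J'>0$ and $n<0$. Therefore $\pa_kT>0$, while $\pa_kE$ vanishes and $E(\cdot,R)$ is decreasing. This gives $dT/dE=-\infty$ and completes i) and ii).

It remains to prove iii). For $R\le R_c$ we have $\cC(R)=\cM(R)=\RR$, and $T$, $E$ are strictly decreasing in $k$. So $\Sigma'=1/T$ is strictly decreasing in $E$. For $R>R_c$, take a gap $(k_1,k_2)$ of $\cC(R)$, with temperature $T_t$ and energies $E_1$, $E_2$ at its ends. As in the proof of Theorem \ref{gaps}, $E_2<E_1$. A maximizer with energy in $(E_2,E_1)$ has its parameter in the gap, by Theorem \ref{gaps} i), and so it does not solve \eqref{can}. Consequently
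$$
\Sigma(E)<\frac{E-\Phi(T_t)}{T_t}\qquad\text{for }E_2<E<E_1 ,
$$
with equality at $E_1$ and $E_2$, and $\Sigma$ is not concave. Finally, if $R_c<R\le R_m$, then $\pa_kT>0$ on some interval by iv), while $\cM(R)=\RR$ and $\pa_kE<0$ outside a finite set. \qed

\section{Dilute and degenerate states}

Here we study \eqref{ode} for large $|k|$ and prove Theorem \ref{ends}. The estimates will be used again in Sect.~5. We set
$$
G(T)=\log\big(c_0R^3T^{3/2}/3\big).
$$
In the Appendix we check that, for $f\in\Gamma_R$ and $T>0$,
\begin{equation}\label{apriori}
D(f)\le CK(f)^{1/2},\qquad S(f)\le\frac{K(f)}T+G(T)+1,
\end{equation}
with $C$ independent of $R$.

\begin{lem}\label{dil}
If $R^3\le\frac5{18}F(k)/F'(k)^3$, then $n>0$ on $(0,\xi]$ and
\begin{equation}\label{xi6}
\tfrac5{18}F(k)\,\xi^6\le R^3\le\tfrac13F(k)\,\xi^6 .
\end{equation}
For large $R$ this applies to all $k\le-2\log R$. Uniformly for these $k$, as $R\to\infty$,
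\begin{equation}\label{gas}
E=\Big(\frac32+o(1)\Big)T,\qquad S=G(T)+\frac52+o(1).
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{dil}.} Let $r\le\bar r=F'(k)^{-1/2}$. We have $\psi\ge k-F(k)r^2/6$, and hence $F(\psi)\ge\frac56F(k)$ by convexity. Thus $\frac5{18}F(k)r^3\le m\le\frac13F(k)r^3$. The assumption gives $\xi\le\bar r$, and \eqref{xi6} follows. As long as $\varphi$ is positive it is at most $1$, so that $\varphi\ge1-F'(k)r^2/6$. Therefore $\varphi$ and $n$ are positive on $(0,\bar r]$.

The ratio $F(k)/F'(k)^3$ is of order $e^{-2k}$ as $k\to-\infty$, so the assumption holds for $k\le-2\log R$ and large $R$. By \eqref{xi6}, $F(k)\xi^2\le CRF(k)^{2/3}\le CR^{-1/3}$. On $(0,\xi]$ we then have $\psi=k+o(1)$ and $m/r=o(1)$. At $r=\xi$ this gives $e/m\to\frac32$, $\xi^3P/(3m)\to1$ and $m\sim c_0e^\alpha\xi^3/3$. Since $\xi^3/m=R^3T^{3/2}$, the last relation reads $-\alpha=G(T)+o(1)$. Now \eqref{gas} follows from \eqref{TES}. \qed

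\bigskip
For large positive $k$ the solution has a degenerate core. The core is described by the Lane--Emden function of index $3/2$,
$$
\theta''+\frac2s\theta'=-\frac23\theta_+^{3/2},\qquad\theta(0)=1,\quad\theta'(0)=0 .
$$
It is classical that $\theta$ vanishes at a finite point $s_0$ \cite[Ch.~IV]{Cha}. For $s\ge s_0$ we have $\theta=A/s-B$, with $A,B>0$. We use the notation
$$
M=Ak^{3/4},\qquad b=Bk,\qquad r_1=2s_0k^{-1/4},\qquad n_1=n(k,r_1),\qquad h=m(k,r)-m(k,r_1).
$$
One should think of $M$ as the mass of the core and of $h$ as the mass of the halo. The symbol $\delta_k$ stands for any quantity which is $O(e^{-ck})$ for some $c>0$.

\begin{lem}\label{core}
Let $k\to+\infty$. Then $n>0$ on $(0,r_1]$ for large $k$, and $n_1\sim3BM/(4b)$. Uniformly for the $r\ge r_1$ such that $h\le k^2$, we have $F=\delta_k$, $r^3F\le3h+\delta_k$, and
\begin{gather}
m=(1+o(1))M+h,\qquad\alpha\sim-b,\qquad e=-\Big(\frac37+o(1)\Big)Mb+\Big(\frac32+o(1)\Big)h,\label{mae}\\
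n=n_1-(B+o(1))h+\delta_k,\qquad\pa_kn=O(k^{-3/4})+(B^2+o(1))h .\label{nn}
\end{gather}
If in addition $h\ge1/k$, then $1/r=\delta_k$, $r^3F\sim3h$ and $\varphi=-B+o(1)$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{core}.} We begin with the core. By \eqref{mom}, locally uniformly in $t$,
$$
k^{-1/2}F'(kt)\to t_+^{1/2},\qquad k^{-3/2}F(kt)\to\tfrac23t_+^{3/2},\qquad k^{-5/2}P(kt)\to\tfrac4{15}t_+^{5/2}.
$$
Put $r=k^{-1/4}s$. Gronwall's lemma, applied to the integral forms of \eqref{ode} and \eqref{lin}, shows that $\psi/k\to\theta$ and $\varphi\to\phi$ in $C^1([0,2s_0])$. Here $\phi$ is the regular radial solution of $\Delta\phi=-\theta_+^{1/2}\phi$ with $\phi(0)=1$. The functions $\lambda\theta(\lambda^{1/4}s)$ all solve the Lane--Emden equation, so $\phi=\theta+s\theta'/4$. With $\tilde m=-s^2\theta'$ we get
$$
k^{1/4}n\to-s^2\phi'=\tfrac34\tilde m+\tfrac14s\tilde m'>0\qquad(s>0).
$$
On a fixed small interval of $s$ near $0$ we have $\varphi>0$, hence $n>0$. So $n>0$ on all of $(0,r_1]$. At $r=r_1$ we obtain
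$$
\psi\sim-\frac b2,\qquad m\sim M,\qquad\alpha\sim-b,\qquad n_1\sim\frac34Ak^{-1/4}=\frac{3BM}{4b},\qquad\varphi-\frac{n_1}{r_1}\to-B .
$$
The left-hand side of \eqref{ent} at $r_1$ is $o(k^{7/4})$, because the leading terms of $\frac52P$ and $\psi F$ cancel. Hence $e(k,r_1)\sim-\frac37Mb$. Finally, $\chi=\pa_k\varphi$ solves $\Delta\chi+F'\chi=-F''\varphi^2$ with zero data. In the variable $s$ the coefficient is bounded and the source is $O(k^{-1/2})$. So at $r_1$ we have $\chi=O(k^{-1/2})$ and $\pa_kn=-r^2\chi'=O(k^{-3/4})$.

We turn to the halo. For $r\ge r_1$ we have $\psi\le-b/3$. The functions $P,F,F',F''$ are then uniformly equivalent to $c_0e^\psi$ and bounded by $e^{-b/3}$. If $h\le k^2$, by splitting the integral at $e^{b/9}$ we find
\begin{equation}\label{weak}
\int_{r_1}^rtF\,dt\le e^{-b/3}e^{2b/9}+he^{-b/9}=\delta_k .
\end{equation}
It follows that $\alpha=\alpha(r_1)+\delta_k$ and $e=e(r_1)+(\frac32+o(1))h+\delta_k$, which is \eqref{mae}. Next,
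$$
\varphi(r)=\varphi(r_1)-\frac{n_1}{r_1}+\frac{n_1}r-\int_{r_1}^rt\Big(1-\frac tr\Big)F'\varphi\,dt .
$$
By \eqref{weak}, $\varphi$ is bounded and the integral is $\delta_k$. So $\varphi=-B+o(1)$ for $r\ge1$. The corresponding equation for $\chi$ gives $\chi=O(k^{-1/2})$. We now integrate
$$
n'=r^2F'\varphi,\qquad(\pa_kn)'=r^2(F''\varphi^2+F'\chi).
$$
The interval $[r_1,1]$ contributes $\delta_k$ to these integrals and to $h$, and we obtain \eqref{nn}.

Since $F$ decreases in $r$, we have $r^3F\le3h+\delta_k$ and $h\le r^3e^{-b/3}$. If $h\ge1/k$, the second bound gives $1/r=\delta_k$. Moreover $\psi=\alpha+m/t=\alpha(r_1)+O(1/k)$ for $k^3\le t\le r$, while the region $t\le k^3$ contributes $\delta_k$ to $h$. Hence $h\sim r^3F/3$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{ends}.} Statement i) follows from Lemma \ref{dil}, since $F/(F')^3\ge2/3$. The same lemma gives ii) for $k\to-\infty$, because $\xi\to\infty$ by \eqref{xi6}. For $k\to+\infty$ we have $\xi\le\max(r_1,R\,m(k,r_1)^{-1/3})\to0$, so $T\to0$. If $\xi>r_1$, then $h=\delta_k$ on $[r_1,\xi]$. Thus $n>0$ on $(0,\xi]$ by Lemma \ref{core}.

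Let us prove iii). Take $k\le\bar k$ in $\cM(R)$. We claim that, for any fixed $\eta\in(0,1)$ and large $R$,
\begin{equation}\label{hot}
T(k,R)\ge R^{-\eta}.
\end{equation}
Suppose that this fails along a sequence $R\to\infty$. The ratio $P/F$ is bounded on $(-\infty,\bar k]$, so $K(f_{k,R})\le CT$. By \eqref{apriori},
$$
E(k,R)\to0,\qquad S(k,R)\le\Big(3-\frac32\eta\Big)\log R+C .
$$
To build a competitor, choose a compactly supported state $g$ of mass $\eta/4$ with $E(g)<0$. This is possible since $g(x/\lambda,\lambda v)$ has energy $\lambda^{-2}K(g)-\lambda^{-1}D(g)$. Outside a fixed ball containing the spatial support of $g$, fill $B_R$ with a uniform Maxwellian of mass $1-\eta/4$ and temperature $|E(g)|/3$. For large $R$ the resulting state is in $\Gamma_R$. Its energy is at most $E(g)/2$, and its entropy is at least $(3-\frac34\eta)\log R-C_\eta$. This contradicts Theorem \ref{var} ii), and \eqref{hot} is proved.

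In the rest of the proof the constants depend only on $\bar k$. We have $m\ge r^3F/3\ge c\,r^3e^\psi$, that is, $(e^{-\psi})'\ge c\,r$. Therefore $F\le C/r^2$ and $m\le C\min(r^3,r)$. On $(0,\xi]$ we also have $m\le T^{-3/4}\le R^\eta$. These three bounds give
$$
k-\psi(k,\xi)=\int_0^\xi\frac m{r^2}\,dr\le C+C\eta\log R .
$$
On the other hand, at $r=\xi$ we have $c\,e^\psi\le m/\xi^3=m^2/R^3\le R^{2\eta-3}$. Hence $k\le C-(3-C\eta)\log R$. With $\eta$ small, this gives $k<-2\log R$ for large $R$. \qed

\section{Asymptotic behaviour for large containers}

Let $\gamma=\frac37BA^{-4/3}\approx0.0642$. Let $y_*\approx0.868$ be the only nonzero root of
\begin{equation}\label{y}
1-y=e^{-7y/3}.
\end{equation}
The constant of the Introduction is $\kappa=1/(1-y_*)$. We write $\ell=3\log R$.

\begin{theo}\label{large}
For all sufficiently large $R$ the following statements hold.
\begin{itemize}
\item[i)] There is exactly one transition temperature $T_t$ and exactly one transition energy $E_t$. At each of them there are exactly two equilibria. Elsewhere $\Phi$ and $\Sigma$ are analytic.
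\item[ii)] There is an energy $E_*\in(E_0,E_t)$ such that the microcanonical specific heat is negative on $(E_*,E_t)$, and positive on $(E_0,E_*)$ and on $(E_t,\infty)$.
\end{itemize}
As $R\to\infty$ we have $T_t\sim\gamma/\ell$, and the latent heat tends to $\gamma$. The temperatures $T_{\rm cond}=1/\Sigma'(E_t-)$ and $T_{\rm gas}=1/\Sigma'(E_t+)$ satisfy
\begin{equation}\label{asym}
T_{\rm cond}\sim\frac{7\gamma}3\Big(\frac{7y_*}2\Big)^{4/3}\ell^{-7/3},\qquad
\frac{T_{\rm gas}}{T_{\rm cond}}\to1-y_*,\qquad E_t\sim\frac32T_{\rm gas}.
\end{equation}
\end{theo}

\subsection*{Proof of Theorem \ref{large}}

We first compute the thermodynamic functions of the states in Lemma \ref{core}. Let $H=H(k,R)$ be the value of $h$ at $r=\xi(k,R)$; it is negative when $\xi<r_1$. The next three formulas hold as $k\to+\infty$, uniformly in the $R$ for which $H$ lies in the given range.

If $0\le H\le1$, then $m\sim M$ and $Tb\to BA^{-4/3}=7\gamma/3$. By \eqref{TES} and \eqref{mae},
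\begin{equation}\label{cold}
Tb\to\frac{7\gamma}3,\qquad E\to-\gamma,\qquad TS\to0 .
\end{equation}
If $1/k\le H\le k^2$, then $H\sim c_0e^\alpha\xi^3/3$. We recall that $\xi^3/m=R^3T^{3/2}$, and note that $\log T$ and $\log(m/H)$ are $O(\log k)$. Therefore
\begin{equation}\label{bl}
-\alpha=G(T)+\log\frac mH+o(1),\qquad b\sim G(T)\sim\ell .
\end{equation}
If $\frac14Mb\le H\le\frac25Mb$, we put $y=2Mb/(7H)\in[\frac57,\frac87]$. Then $m\sim H$, and \eqref{TES}, \eqref{mae}, \eqref{bl} give
\begin{equation}\label{warm}
T\sim\frac{7\gamma}3\Big(\frac{7y}2\Big)^{4/3}\ell^{-7/3},\qquad
\frac ET=\frac32(1-y)+o(1),\qquad S=G(T)+\frac52-\frac72y+o(1).
\end{equation}

\medskip
Next we bound the halo of an equilibrium. We claim that, for large $k$ and all $R$,
\begin{equation}\label{halo}
k\in\cC(R)\ \Longrightarrow\ H<\frac1k,\qquad\qquad k\in\cM(R)\ \Longrightarrow\ H<\frac25Mb .
\end{equation}
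Since $H$ increases with $R$, by Theorem \ref{res} it suffices to exclude the two cases of equality. We compare with the uniform Maxwellian $u_\tau=e^{-G(\tau)-\eps/\tau}$, which belongs to $\Gamma_R$ when $G(\tau)\ge0$. From $-(1-u)\log(1-u)\ge u-u^2$ we get
$$
E(u_\tau)\le\frac32\tau,\qquad S(u_\tau)\ge G(\tau)+\frac52-e^{-G(\tau)} .
$$
If $H=1/k$, the free energy of $f_{k,R}$ tends to $-\gamma$ by \eqref{cold}. That of $u_T$ is at most $-TG(T)+o(1)$, which tends to $-7\gamma/3$ by \eqref{cold} and \eqref{bl}. So $k\notin\cC(R)$. If $H=\frac25Mb$, then $y=5/7$, and we take $\tau=2E/3=(\frac27+o(1))T$. We have $E(u_\tau)\le E$ and, by \eqref{warm},
$$
S(u_\tau)-S(k,R)\ge\frac52-\frac32\log\frac72+o(1)>0 .
$$
So $k\notin\cM(R)$, and \eqref{halo} is proved.

\medskip
We now show that there is no turning point in these ranges: for large $k$,
\begin{equation}\label{mono}
H\le\frac1k\ \Longrightarrow\ \pa_kT<0,\qquad\qquad H\le\frac25Mb\ \Longrightarrow\ \pa_kE<0 .
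\end{equation}
If $H\le M/(2b)$, then $n>0$ on $(0,\xi]$ by Lemma \ref{core}, and both derivatives are negative by Theorem \ref{jac}. This covers the case $H\le1/k$. Suppose that $M/(2b)\le H\le\frac25Mb$. At $r=\xi$, Lemma \ref{core} gives
$$
w=(3+o(1))M+(6+o(1))H,\qquad7e+re'=-(3+o(1))Mb+(15+o(1))H .
$$
In this range $M^2$ and $H^2$ are $O(MbH)$. Hence, by \eqref{J} and \eqref{nn},
\begin{align*}
\frac{w^2J}B&=-(3M+6H)^2-4(15H-3Mb)\Big(\frac{3M}{4b}-H\Big)+o(MbH)\\
&=-12MbH\Big(1-\frac{2H}{Mb}+o(1)\Big)<0 ,
\end{align*}
which proves \eqref{mono}.

The two bounds on $H$ persist when $k$ increases at fixed $R$. Indeed, by \eqref{xi} the derivative of $m(k,\xi(k,R))$ is $3mn/w$, while that of $m(k,r_1)$ is $n_1+\delta_k$. Since $\frac12\le3m/w\le1$, for large $k$ and $1/k\le H\le k^2$ we get
$$
\pa_kH\le\frac{3m}w(n-n_1)+\delta_k\le-\frac B3H .
$$
Thus the graph of $H$ can cross the graphs of $1/k$ and $\frac25Mb$ only downwards. Together with \eqref{halo} and \eqref{mono}, this yields a number $\bar k$, independent of $R$, with the following property. If $k_1\ge\bar k$ belongs to $\cC(R)$, then $\pa_kT<0$ on $[k_1,\infty)$. If it belongs to $\cM(R)$, then $H<\frac25Mb$ and $\pa_kE<0$ on $[k_1,\infty)$.

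\medskip
We can now count the gaps. By Theorem \ref{gaps} ii) and the last property, neither set has a gap contained in $(\bar k,\infty)$. For large $R$, neither set has a gap contained in $(-\infty,-2\log R)$, since both derivatives are negative there by Lemma \ref{dil}. By Theorem \ref{ends} iii), the interval $[-2\log R,\bar k]$ lies in a gap of each set. So each of the two sets has the form $(-\infty,k_-]\cup[k_+,\infty)$, and the corresponding derivative, $\pa_kT$ or $\pa_kE$, is negative on it. This proves i). Note that $k_-<-2\log R$, and that $k_+\to\infty$ as $R\to\infty$, again by Theorem \ref{ends} iii). Since $r_1^3\,m(k,r_1)$ stays bounded as $k\to\infty$, we also have $H>0$ for $k\ge k_+$.

At the canonical transition, \eqref{halo} and \eqref{cold} apply to $k_+$. Thus $T_t\to0$, and both the energy and the free energy of this state tend to $-\gamma$. By \eqref{gas}, the energy of the state $k_-$ tends to $0$, and its free energy is $-T_t\ell+o(1)$. Hence $T_t\ell\to\gamma$, and the latent heat tends to $\gamma$.

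From now on $k_\pm$ refer to $\cM(R)$. By \eqref{gas} applied to $k_-$, we have $E_t\sim\frac32T_{\rm gas}>0$. So $e>0$ for the state $k_+$, and \eqref{mae}, \eqref{halo} give $\frac14Mb\le H\le\frac25Mb$. We equate the energies and the entropies in \eqref{gas} and \eqref{warm}, and find
$$
\frac{T_{\rm gas}}{T_{\rm cond}}=1-y+o(1),\qquad\log\frac{T_{\rm gas}}{T_{\rm cond}}=-\frac73y+o(1).
$$
Every limit point of $y$ solves \eqref{y} and is at least $5/7$. So $y\to y_*$, and \eqref{asym} follows from \eqref{warm}.

Finally we prove ii). On $\cM(R)$ we have $\pa_kE<0$, so the specific heat has the sign of $N(k)=n(k,\xi(k,R))$. This function is positive for $k\le k_-$ by Lemma \ref{dil}. It is negative at $k_+$ by \eqref{nn}, and positive for large $k$ by Theorem \ref{ends} ii). At a zero of $N$ in $(k_+,\infty)$ we have $\pa_k\xi=0$, and \eqref{nn} shows that $H\sim3M/(4b)$, which is of order $k^{-1/4}$. The second formula in \eqref{nn} then gives $dN/dk=\pa_kn>0$. Hence $N$ has exactly one zero $k_*$ in $(k_+,\infty)$, and ii) holds with $E_*=E(k_*,R)$. \qed

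\appendix

\section{The variational problems}

We prove here \eqref{apriori} and Theorem \ref{var}. The existence statements are not new (see \cite{Me2}, \cite{Ro}, \cite{St}), but we give the argument in the form that we need. The linearization of the energy constraint used below is the device on which the algorithm of Turkington and Whitaker \cite{TW} is based.

Since $f\le1$, we have $\int\rho^{5/3}\le CK(f)$. The Hardy--Littlewood--Sobolev and H\"older inequalities give
$$
D(f)\le C\|\rho\|_{6/5}^2\le C\|\rho\|_{5/3}^{5/6}\le CK(f)^{1/2}.
$$
For $0\le f\le1$ and real $q$,
\begin{equation}\label{young}
-f\log f-(1-f)\log(1-f)\le qf+\log(1+e^{-q})\le qf+e^{-q}.
\end{equation}
Taking $q=\eps/T+G(T)$ and integrating, we obtain the second bound in \eqref{apriori}.

\subsection*{Proof of Theorem \ref{var}}

By \eqref{apriori}, $E_0$ is finite, and $K$ is bounded on any set where $E$ or $E-TS$ is bounded above. A sequence in $\Gamma_R$ with bounded $K$ has a subsequence converging weakly in $L^1$ to an element of $\Gamma_R$, and $K$ is lower semicontinuous. The densities converge weakly in $L^{5/3}(B_R)$. The functions $|x-\cdot|^{-1}$, $|x|\le R$, form a compact subset of $L^{5/2}(B_R)$, so the potentials are continuous and converge uniformly. Hence $D$ passes to the limit. For every $T$ the functional $K/T-S$ is weakly lower semicontinuous, by convexity, \eqref{young} and Fatou's lemma. Letting $T\to\infty$ we see that $S$ is upper semicontinuous along the sequence. Therefore \eqref{can} has a solution, and so has the relaxed version of \eqref{mic}, with the constraint $E(f)\le E$.

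Fix $f\in\Gamma_R$ with potential $U$, and define on $\Gamma_R$
$$
L(g)=\iint(\eps-U)\,g\,dx\,dv+D(f).
$$
The quadratic form $D$ is nonnegative, so
\begin{equation}\label{L}
E(g)=L(g)-D(g-f)\le L(g),\qquad E(f)=L(f).
\end{equation}
By strict convexity, the only minimizer of $L-\tau S$ on $\Gamma_R$ is $g_\tau=\sigma(a_\tau+(U-\eps)/\tau)$, where $a_\tau$ is fixed by the mass. Differentiating in $\tau$ we find
\begin{equation}\label{dL}
\tau\frac d{d\tau}S(g_\tau)=\frac d{d\tau}L(g_\tau)=\frac1{\tau^2}\min_{c\in\RR}\iint g_\tau(1-g_\tau)(\eps-U-c)^2\,dx\,dv>0 .
\end{equation}
For $\tau\le1$ we have $L(g_\tau)\le\inf L+\tau S(g_1)$, so $L(g_\tau)\to\inf L$ as $\tau\to0$. For every $g\in\Gamma_R$ we have $S(g_\tau)\ge S(g)+(\inf L-L(g))/\tau$, and $S$ is unbounded on $\Gamma_R$. So $S(g_\tau)\to\infty$ as $\tau\to\infty$, and $L(g_\tau)\to\infty$ by \eqref{apriori}.

If $f$ solves \eqref{can}, then it minimizes $L-TS$ by \eqref{L}, and $f=g_T$. Let now $f$ solve the relaxed problem, with $E>E_0$. We have $S(f)>0$, since a state of energy less than $E$ remains admissible when mixed with a small amount of a state of positive entropy. The minimum of $L$ is attained only at the indicator function of a set $\{\eps-U<c\}$, whose entropy is zero. Thus $\inf L<L(f)\le E$, and there is a $T$ with $L(g_T)=E$. The state $g_T$ is admissible by \eqref{L}. If it were different from $f$, we would have
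$$
S(g_T)>S(f)+\frac{E-L(f)}T\ge S(f).
$$
So $f=g_T$ and $E(f)=E$. In particular the relaxed problem and \eqref{mic} have the same solutions.

In both cases $f=\sigma(\Psi(x)-\eps/T)$, where $\Psi$ is continuous on $\overline B_R$ and $-\Delta\Psi=T^{1/2}F(\Psi)$. Replacing $\Psi$ by its symmetric decreasing rearrangement in $B_R$ preserves the mass, $K$ and $S$, and replaces $\rho$ by its rearrangement $\rho^*$. By the strict Riesz inequality \cite[Thm.~3.9]{LL}, this increases $D$ strictly unless $\rho$ is a translate of $\rho^*$. A strict increase is impossible: it would lower the free energy in the first case, and produce a relaxed maximizer of energy less than $E$ in the second. Since $\{\rho>0\}=B_R$, we conclude that $\rho=\rho^*$. Hence $\Psi(x)=\psi(k,T^{1/4}|x|)$ with $k=\Psi(0)$. The mass constraint says that $RT^{1/4}$ solves \eqref{xi}, so $f=f_{k,R}$ and $T=T(k,R)$. This proves i) and ii).

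Now apply the construction to an arbitrary $f=f_{k,R}$, for which $f=g_T$ with $T=T(k,R)$. By \eqref{L} and \eqref{dL}, $E(g_\tau)<E(f)$ for $\tau<T$. So $E(k,R)>E_0$. If $k\in\cM(R)$, then $\Sigma(L(g_\tau))\ge S(g_\tau)$ for $\tau$ near $T$, with equality at $\tau=T$. Together with \eqref{dL} this gives iii).

To prove iv), suppose that $k\notin\cM(R)$, and let $f$ be a maximizer at the energy $E(k,R)$. Lowering its temperature slightly, as above, we obtain a state $g$ with $E(g)<E(k,R)$ and $S(g)>S(k,R)$. The state $g(\lambda x,v/\lambda)$ with $\lambda=R/R'$ lies in $\Gamma_{R'}$. It has the entropy of $g$, and its energy is continuous in $\lambda$. So the two strict inequalities persist for $(k',R')$ near $(k,R)$, and $k'\notin\cM(R')$ by ii). If $k\notin\cC(R)$, the same dilation of a minimizer at the temperature $T(k,R)$ shows that $k'\notin\cC(R')$ for nearby $(k',R')$. \qed

\end{document}
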